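\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
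\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Chern-Schwartz-MacPherson class of stacks]
{Chern classes of singular algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Schwartz-MacPherson class, algebraic stack, Chow group, cotangent complex, graph construction}

\begin{abstract}
We construct MacPherson's transformation $C_*$, with values in Kresch's integral Chow groups, for every algebraic stack of finite type over a field of characteristic $0$. No quotient presentation, embedding or condition on stabilizers is needed. The transformation is unique and satisfies the Verdier-Riemann-Roch formula. It commutes with projective pushforward, and with proper pushforward if the stabilizers are affine. In motivic or topological Borel-Moore homology it commutes with proper pushforward for all stabilizers. An example shows that Kresch's integral groups have no proper pushforward in general.
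\end{abstract}
\maketitle

\section{Introduction}

A singular variety $X$ has no tangent bundle, but it still has a total Chern class. MacPherson \cite{Mac} showed that exactly one natural transformation $C_*$ from constructible functions to homology sends $\one_X$ to $c(TX)\frown[X]$ for all smooth $X$. The class $C_*(\one_X)$ agrees with the one found earlier by M.-H.~Schwartz \cite{BrS}. Kennedy \cite{Ken} established the theory for Chow groups in characteristic $0$.

Ohmoto \cite[Theorem 1.1]{O1} obtained an equivariant version for a reductive group $G$ acting on equivariantly embeddable varieties. He interpreted it as a theorem on quotient stacks, and left open the problem of constructing $C_*$ for general algebraic stacks \cite[\S3.4]{O1}. His later note \cite{O2} develops the case of quotients by linear algebraic groups, including quasi-projective Deligne-Mumford stacks. With rational coefficients, Behrend \cite{Be} studied Chern-Mather classes of Deligne-Mumford stacks, and Maulik and Treumann \cite{MT} proved the index formula for orbifolds. Jiang \cite{Ji} carried Aluffi's construction \cite{Al} over to separated Deligne-Mumford stacks with quasi-projective coarse space.

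These results require a quotient presentation or finite stabilizers. Many stacks have neither. Examples are $\Gm$-gerbes with non-torsion class \cite{EHKV}, stacks of prestable curves \cite{Kr2}, and the stack of smooth curves of genus one, whose stabilizers are not even affine. Here we solve the problem for all stacks.

Fix a field $k$ of characteristic $0$. A \emph{stack} is an algebraic stack of finite type over $k$ in the sense of \cite{LMB}. Let $\F(X)$ be the group of integer-valued constructible functions on $X$, and let $A_*(X)=\prod_jA_j(X)$ be the product of Kresch's integral Chow groups \cite{Kr}. For smooth $X$, let $T_X$ be the tangent complex. It need not have a global resolution by vector bundles, and the definition of $c(T_X)$ is part of our task (Theorem \ref{chern}).

\begin{thm}\label{main}
There is a unique family of homomorphisms
$$C_*:\F(X)\to A_*(X),$$
one for every stack $X$, such that
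\begin{enumerate}
\item[(i)] $f_*C_*=C_*f_*$ for every projective morphism $f$;
\item[(ii)] $C_*(\one_X)=c(T_X)\frown[X]$ for every smooth stack $X$.
\end{enumerate}
For every smooth morphism $f$, representable or not, it satisfies the Verdier-Riemann-Roch formula
$C_*(f^*\alpha)=c(T_f)\frown f^*C_*(\alpha)$.
\end{thm}

Projective morphisms are those for which Kresch defines a pushforward. Bae, Schmitt and Skowera \cite[Theorem B.17]{BaS} extend it to proper morphisms when the stabilizers are affine. Khan's integral Chow homology \cite{Kh}, defined as motivic Borel-Moore homology, has proper pushforwards for all stabilizers. It receives a cycle map from $A_*$, as does topological Borel-Moore homology.

\begin{thm}\label{proper}
Let $f:Y\to X$ be a proper morphism of stacks. Suppose that $f$ is representable and use integer coefficients, or that $f$ is of Deligne-Mumford type and use rational coefficients. Then $f_*C_*=C_*f_*$ holds
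\begin{enumerate}
\item[(a)] in Kresch's groups, if $X$ has affine stabilizers;
\item[(b)] in Khan's Chow homology, for every $X$;
\item[(c)] in Borel-Moore homology, for every $X$, if $k=\C$.
\end{enumerate}
\end{thm}

One would like to drop the hypothesis in (a). This turns out to be impossible.

\begin{thm}\label{counter}
There are a proper representable morphism $f:Y\to X$ of smooth stacks and a closed immersion $\iota:\mathcal C\to Y$, with $f\iota$ projective, such that no homomorphism $f_*:A_*(Y)\to A_*(X)$ satisfies $f_*\iota_*=(f\iota)_*$.
\end{thm}

\begin{rem}
The restrictions on $f$ in Theorem \ref{proper} are already imposed by the functor $\F$. Consider $pt\to BG\to pt$ with $G$ proper. A functorial pushforward along the second map must send $\chi(G)\one_{BG}$ to $1$. This forces denominators if $G$ is finite and nontrivial, and is impossible if $G$ is an elliptic curve.
\end{rem}

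\begin{definition}
The \emph{Chern-Schwartz-MacPherson class} of a stack $X$ is $C^{SM}(X)=C_*(\one_X)$.
\end{definition}

For example, $C^{SM}(BSL_2)=(1+4c_2)^{-1}\frown[BSL_2]$. This explains why $A_*$ is taken to be a product.

The plan is as follows. Chow groups and constructible functions are reviewed in \S2. In \S3 we construct Chern classes of two-term perfect complexes on arbitrary stacks, and in \S4 we use them to define Chern-Mather classes. Theorems \ref{main} and \ref{proper} are proved in \S5. The idea there is MacPherson's graph construction, which we perform on cotangent complexes so that no ambient smooth space is needed. It gives a rational equivalence on the stack itself. Only its integer multiplicities are computed on charts, using the known pushforward formula for Lagrangian cycles on varieties. In \S6 we recover the equivariant theory and treat some larger categories of stacks. Theorem \ref{counter} is proved in \S7.

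\section{Chow groups and constructible functions}

\subsection{Conventions}
As in \cite{Kr}, a morphism is \emph{projective} if it is a closed immersion into $\PP(\mathcal E)$, with $\mathcal E$ coherent, followed by the projection. A \emph{chart} of $X$ is a smooth morphism $U\to X$ of constant relative dimension, with $U$ an affine scheme.

Complexes are objects of the derived $\infty$-category, so cones and fibres are functorial. Pullbacks of complexes are derived, and are often omitted from the notation. ``Amplitude'' means Tor-amplitude. The cotangent complex $L_f$ of a morphism \cite{Ol} lies in $D^{\le1}_{coh}$. It lies in $D^{\le0}$ if $f$ is of Deligne-Mumford type, and in $D^{\le-1}$ if $f$ is a closed immersion. If $f$ is smooth, it is perfect of amplitude $[0,1]$, and we put $T_f=L_f^\vee$.

\subsection{Kresch's groups}\label{kresch}
Let $A^\circ_j(X)$ be the group of $j$-cycles on $X$ modulo divisors of rational functions. We use the following facts from \cite[Theorem 2.1.12, \S\S2--3]{Kr}.
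\begin{enumerate}
\item[(K1)] $A^\circ_j$ and $A_j$ have functorial projective pushforwards and flat pullbacks, which satisfy base change and commute with $A^\circ_j\to A_j$. This map is bijective for algebraic spaces, and rationally bijective for Deligne-Mumford stacks.
\item[(K2)] $A_j(X)=0$ for $j>\dim X$. For closed $Z\subset X$, the sequence $A_j(Z)\to A_j(X)\to A_j(X\setminus Z)\to0$ is exact.
\item[(K3)] Pullback along a vector bundle $\pi:E\to X$ is bijective.
\item[(K4)] Vector bundles have Chern classes satisfying the usual identities. They are built from (K1) and (K3): the top Chern class is $(\pi^*)^{-1}s_*$, where $s$ is the zero section, and the others are obtained from Segre classes as in \cite[Ch.~3]{F}.
\item[(K5)] An effective Cartier divisor $i:D\to X$ has refined Gysin maps $i^!$, which commute with the operations in (K1). For integral $T\to X$, the class $i^![T]$ is $c_1(\cO(D))\frown[T]$ if $T$ maps into $D$, and $[T\times_XD]$ otherwise.
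\end{enumerate}

The definition of $A_j$ amounts to a universal property.

\begin{lem}\label{extend}
Let $\mathcal S$ be a class of stacks over a fixed stack which contains, with each $Y$, all projective $Y$-stacks and all vector bundles on $Y$. Let $H_j(Y)$, for $Y\in\mathcal S$, be groups with functorial projective pushforwards and smooth pullbacks satisfying base change and {\rm(K3)}. Then any homomorphisms $\theta:A^\circ_j\to H_j$ commuting with these operations extend uniquely to homomorphisms $A_j\to H_j$ commuting with them. The same holds with ``flat'' in place of ``smooth''.
\end{lem}

\begin{proof}
The group $A_j(Y)$ is generated by triples $(g,E,z)$, where $g:Y'\to Y$ is projective, $\pi:E\to Y'$ is a vector bundle, and $z\in A^\circ_{j+\rk E}(E)$. Such a triple represents $g_*(\pi^*)^{-1}z$, so it must be sent to $g_*(\pi^*)^{-1}\theta(z)$.

The relations in \cite[\S2.1]{Kr} are of three kinds. The first two are pullback along a surjection of vector bundles and inclusion of connected components, and these are respected by hypothesis. The third identifies $p_{1*}\beta_1$ with $p_{2*}\beta_2$. Here $p_1,p_2:T\to Y'$ are projective with $gp_1\cong gp_2$, and the $\beta_i$ are cycles on bundles $p_i^*E_i$ which are equivalent under the first relation. The $\beta_i$ therefore give the same element $b\in H_j(T)$. By base change the two sides are sent to $g_*p_{1*}b$ and $g_*p_{2*}b$, which are equal.

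The extension commutes with pushforward by definition, and with pullback by base change.
\end{proof}

\subsection{Integration along fibres}
Let $h:\Gamma\to W$ be a proper surjection of Deligne-Mumford type between integral stacks. Let $K$ be a vector bundle on $\Gamma$ of rank $r=\dim\Gamma-\dim W$. We write $p(K)$ for the degree of $c_r(K)$ on the generic fibre of $h$. It is an integer if $h$ is representable.

\begin{lem}\label{fibre}
If $h$ is projective, then $h_*(c(K)\frown[\Gamma])=p(K)[W]$.
\end{lem}

\begin{proof}
By (K2) only $c_r(K)$ contributes. It suffices to show that its contribution lies in $\Z[W]$, since the coefficient can then be read off on a chart.

Express $c_r(K)$ by Segre classes and replace $\Gamma$ by fibre products of copies of $\PP(K)$. This reduces us to a class $c_1(J_1)\cdots c_1(J_r)\frown[\Gamma]$, where the $J_i$ are line bundles and $r$ is the new relative dimension. By multilinearity we may assume that each $h^*h_*J_i\to J_i$ is onto. By (K2) we may shrink $W$ until $E=\bigoplus h_*J_i$ is a vector bundle.

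The pullback of our class to $h^*E$ is the class of the subbundle $\ker(h^*E\to\bigoplus J_i)$. This subbundle has the same dimension as $E$, so its pushforward is an integer multiple of $[E]$. Now apply (K3).
\end{proof}

\subsection{Constructible functions}
For $f:Y\to X$ representable, $f_*\alpha(x)$ is the Euler characteristic of the geometric fibre over $x$, weighted by $\alpha$. For $f$ of Deligne-Mumford type, each point of the fibre has the additional weight $1/|\mathrm{Aut}|$, and $f_*$ is defined on $\F\otimes\Q$. These pushforwards are functorial and commute with base change. Both assertions concern fibres, so they reduce to the known case of Deligne-Mumford stacks; see \cite{Jo}.

The local Euler obstruction of a cycle \cite{Mac,Ken} commutes with smooth pullback. Hence each integral closed substack $W\subset X$ has an Euler obstruction $\Eu_W\in\F(X)$. It is supported on $W$ and equals $1$ on the smooth locus of $W$. By noetherian induction the functions $\Eu_W$ form a basis of $\F(X)$.

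\begin{lem}\label{generate}
The group $\F(X)$ is generated by the functions $g_*\one_Y$, where $Y$ is smooth and connected and $g:Y\to X$ is projective.
\end{lem}

\begin{proof}
Every integral stack can be resolved by a sequence of blow-ups, because resolution is functorial for smooth morphisms \cite[\S5.1]{T}. If $g$ resolves $W\subset X$, then $g_*\one_Y-\one_W$ is supported on a proper closed subset of $W$. Use noetherian induction.
\end{proof}

\section{Chern classes of two-term complexes}

A \emph{two-term complex} is a perfect complex of amplitude $[-1,0]$. It is \emph{resolved} if it is globally isomorphic to a complex $[F^{-1}\to F^0]$ of vector bundles. For schemes, Chern classes of perfect complexes can be defined using envelopes on which a resolution exists \cite[Chapter ``Chow Homology and Chern Classes'']{St}. For stacks we use blow-ups and degenerations instead.

\subsection{Operators}
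An \emph{operator of degree $p$} on $X$ is a family of homomorphisms $A_j(Y)\to A_{j-p}(Y)$, for all stacks $Y\to X$, which commutes with projective pushforward and flat pullback. An \emph{operator} is a formal sum of these over $p\ge0$. This is a variant of the operational classes of \cite{F,BaS,CI}, with no restriction on the test stacks. Operators can be restricted along any morphism.

By Lemma \ref{extend}, an operator vanishes as soon as it kills $[T]$ for all integral $T\to X$. In particular, it vanishes if it does so on finitely many closed substacks which cover $X$.

\begin{lem}\label{special}
Let $M\to X\times\PP^1$ be projective, and an isomorphism over $\PP^1\setminus\{0\}$. If an operator $\theta$ on $M$ vanishes on the fibre $M_0$, then it vanishes on $M_\infty=X$.
\end{lem}

\begin{proof}
For integral $T\to X$, let $\overline T$ be the closure of $T\times(\PP^1\setminus\{0\})$ in $M\times_XT$. Then $[\overline T_\infty]=[\overline T_0]$ in $A_*(\overline T)$. Apply $\theta$ and push forward to $T$.
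\end{proof}

The next lemma is modelled on Kimura's descent theorem for schemes \cite{Ki}.

\begin{lem}\label{glue}
Let $i:Z\to X$ be a closed immersion, and let $b:\widetilde X\to X$ be projective and an isomorphism over $X\setminus Z$. If operators $\theta_Z$ on $Z$ and $\tilde\theta$ on $\widetilde X$ agree on $b^{-1}Z$, then they are the restrictions of a unique operator on $X$.
\end{lem}

\begin{proof}
For $Y\to X$, write $i:Y_Z\to Y$ and $b:\widetilde Y\to Y$ for the base changes. Let $T\subset Y$ be integral and closed. We are forced to put $\theta[T]=i_*\theta_Z[T]$ if $T\subset Y_Z$, and otherwise $\theta[T]=b_*\tilde\theta[\widetilde T]$, where $\widetilde T$ is the strict transform. Then
$$\theta(i_*z)=i_*\theta_Z(z),\qquad\theta(b_*z)=b_*\tilde\theta(z)$$
for all cycles $z$ on $Y_Z$ and $\widetilde Y$ respectively. For components lying over $Z$, the second formula follows from the agreement on $b^{-1}Z$.

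The divisor of a rational function on $T$ is the pushforward of such a divisor from $Y_Z$ or from $\widetilde T$. So $\theta$ factors through $A^\circ_*(Y)$. Every cycle on $Y$ has the form $i_*z+b_*z'$, so the two formulas show that $\theta$ commutes with projective pushforward and flat pullback. By Lemma \ref{extend} it extends to an operator.

Its restriction to $Z$ is clearly $\theta_Z$. If $Y$ lies over $\widetilde X$, then $\widetilde Y\to Y$ has a section $s$ over $\widetilde X$, and $\theta(z)=b_*\tilde\theta(s_*z)=\tilde\theta(z)$.
\end{proof}

\subsection{Bundles on a divisor}
For a vector bundle $V$ and a line bundle $J$, let $\rho(V,J)$ be the universal power series in their Chern classes defined by
$$c(V)\,c(V\otimes J^{-1})^{-1}=1+c_1(J)\rho(V,J).$$
For an effective Cartier divisor $i:D\to X$ and a vector bundle $V$ on $D$, define an operator on $X$ by
$$\gamma(D,V)=1+i_*\circ\rho(V,\cO(D))\circ i^!.$$
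By (K5), its formation commutes with any base change under which $D$ remains a Cartier divisor. Also $i_*i^!=c_1(\cO(D))$. Therefore
\begin{equation}\label{gamma}
\gamma(D,V)=c(V)\,c(V(-D))^{-1}
\end{equation}
holds after restriction to $D$. It holds on $X$ if $V$ extends to a vector bundle on $X$.

We need a case of Riemann-Roch without denominators. The proof follows \cite[\S15.3]{F}.

\begin{lem}\label{RR}
Let $F$ be a vector bundle on $X$, and let $F\to i_*V$ be a surjection. Its kernel $F'$ is a vector bundle, and $c(F)c(F')^{-1}=\gamma(D,V)$.
\end{lem}

\begin{proof}
The kernel is locally free because $i_*V$ has projective dimension at most $1$. Let $M=\Bl_{D\times0}(X\times\PP^1)$, with exceptional divisor $E$. The strict transform $j:D'\to M$ of $D\times\PP^1$ is a Cartier divisor. It meets $E$ in a Cartier divisor and misses the strict transform of $X\times0$. Put $F'_M=\ker(F_M\to j_*V)$ and
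$$\theta=c(F_M)c(F'_M)^{-1}-\gamma(D',V).$$
This vanishes on the strict transform of $X\times0$. Since $E$ maps to $D$, we have a surjection $F_E\to V_E$, and $F'_M|_E$ is the inverse image of $V_E(-D')$. So $\theta$ vanishes on $E$ by \eqref{gamma} and the Whitney formula for bundles. Apply Lemma \ref{special}.
\end{proof}

\subsection{Elementary modifications}\label{modif}
For a two-term complex $P$ on $X$, let $\mu(P)$ be the largest dimension of a fibre of the sheaf $\cH^0(P)$. If $\mu(P)=0$, then $P$ is a shifted vector bundle, hence resolved.

Suppose that $\mu(P)\le r$, where $r\ge1$. Let $Z\subset X$ be defined by the $(r-1)$-st Fitting ideal of $\cH^0(P)$. On a chart near a point of $Z$, we can write $P=[\phi:F^{-1}\to F^0]$ with $\rk F^0=r$, and the entries of $\phi$ generate the ideal of $Z$. So $V=\cH^0(P|_Z)$ and $V'=\cH^{-1}(P|_Z)$ are vector bundles on $Z$.

Let $M\to X$ be a morphism, and let $i:E\to M$ be an effective Cartier divisor which maps into $Z$. Put
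$$P^-=\fib(P_M\to i_*V_E).$$
Near $E$ this is locally $[\phi:F^{-1}\to F^0(-E)]$. Thus $P^-$ is a two-term complex with $\mu(P^-)\le r$. Its formation commutes with base changes under which $E$ remains Cartier. It has two further properties.
\begin{enumerate}
\item[(M1)] $P^-|_E$ is resolved, by a complex $[V'_E\to V_E(-E)]$. Indeed, the octahedral axiom for $P_E\to i^*i_*V_E\to V_E$ gives an exact triangle $P^-|_E\to V'_E[1]\to V_E(-E)[1]$.
\item[(M2)] If $M=\Bl_ZX$ and $E$ is the exceptional divisor, then $\mu(P^-)\le r-1$. Off $E$ this holds by the definition of $Z$. Along $E$ it holds because the entries of $\phi:F^{-1}\to F^0(-E)$ generate the unit ideal.
\end{enumerate}

\begin{lem}\label{principle}
Fix a stack $S$ and an integer $r\ge0$. Suppose that an operator $\theta(P)$ on $X$ is given for each $X\to S$ and each isomorphism class of two-term complexes $P$ on $X$ with $\mu(P)\le r$, compatibly with pullback. If $\theta(P)=0$ for all resolved $P$, then $\theta(P)=0$ for all $P$.
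\end{lem}

\begin{proof}
Use induction on $r$, the case $r=0$ being clear. Form $P^-$ on $M=\Bl_{Z\times0}(X\times\PP^1)$ with respect to the exceptional divisor $E$. The fibre $M_0$ is covered by $E$ and $\Bl_ZX$. The operator $\theta(P^-)$ vanishes on $E$ by (M1), and on $\Bl_ZX$ by (M2) and induction. By Lemma \ref{special} it vanishes on $M_\infty$, where $P^-=P$.
\end{proof}

\subsection{Construction of $c(P)$}

\begin{thm}\label{chern}
There is a unique way to assign an operator $c(P)$ to each isomorphism class of two-term complexes on each stack, compatibly with pullback, so that
$$c([F^{-1}\to F^0])=c(F^0)c(F^{-1})^{-1}.$$
For an exact triangle $P'\to P\to P''$ of two-term complexes, we have $c(P)=c(P')c(P'')=c(P'')c(P')$.
\end{thm}

\begin{proof}
Lemma \ref{principle} gives uniqueness on the complexes with $\mu\le r$, for each $r$. So it suffices to construct $c$ on these complexes, by induction on $r$. The case $r=0$ is clear. For $r\ge1$, use the notation of \S\ref{modif} with $M=\Bl_ZX$, and consider the operators
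$$c(V)c(V')^{-1}\ \text{ on }Z,\qquad c(P^-)\,\gamma(E,V_E)\ \text{ on }\Bl_ZX.$$
The second is defined by (M2) and induction. They agree on $E$ by (M1) and \eqref{gamma}. Let $c(P)$ be the operator obtained from them by Lemma \ref{glue}.

Fitting ideals commute with any base change $X'\to X$. Under the induced map of blow-ups, $E$ pulls back to the exceptional divisor. So both operators are compatible with pullback, and hence so is $c(P)$.

Suppose that $P=[F^{-1}\to F^0]$. On $Z$ we have an exact sequence $0\to V'\to F^{-1}\to F^0\to V\to0$. On $\Bl_ZX$ we have $P^-=[F^{-1}\to\ker(F^0\to i_*V_E)]$. By the Whitney formula and Lemma \ref{RR}, both operators equal $c(F^0)c(F^{-1})^{-1}$. This completes the construction.

The identity $c(P'\oplus P'')=c(P')c(P'')$ holds if both complexes are resolved. Apply Lemma \ref{principle} first in the variable $P'$, with $P''$ resolved, and then in the variable $P''$. This gives the identity in general, and with it commutativity.

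Finally, let $P=\cone(\delta:P''[-1]\to P')$. Let $t:\cO(-1)\to\cO$ be a map on $\PP^1$ which vanishes exactly at $0$. The cone $\mathcal P$ of $t\otimes\delta$ is a two-term complex on $X\times\PP^1$. It restricts to $P'\oplus P''$ at $0$ and to $P$ at $\infty$. Apply Lemma \ref{special} to $c(\mathcal P)-c(P')c(P'')$.
\end{proof}

\section{Chern-Mather class}

\subsection{Nash quotients}
Let $T$ be an integral stack. A coherent sheaf on $T$ is \emph{torsion} if it vanishes on a dense open substack.

\begin{lem}\label{generic}
Let $R\in D^{\le0}_{coh}(T)$, and let $Q$ be perfect of amplitude $[0,1]$. A morphism $R\to Q$ is zero if the induced map on $\cH^0$ vanishes on a dense open substack.
\end{lem}

\begin{proof}
We have $\mathrm{Hom}(R,Q)=\mathrm{Hom}(\cH^0(R),\cH^0(Q))$, and $\cH^0(Q)$ is locally a subsheaf of a vector bundle.
\end{proof}

\begin{definition}
A \emph{Nash quotient} of $L\in D^{\le1}_{coh}(T)$ is a morphism $L\to Q$ such that $Q$ is perfect of amplitude $[0,1]$, the fibre $R$ lies in $D^{\le0}$, and $\cH^0(R)$ is torsion.
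\end{definition}

Let $Q'$ be any perfect complex of amplitude $[0,1]$. Then $\mathrm{Hom}(R,Q')=0$ by Lemma \ref{generic}, and $\mathrm{Hom}(R[1],Q')=0$. So every morphism $L\to Q'$ factors uniquely through $Q$. In particular a Nash quotient is unique if it exists. Since pullback is right exact, Nash quotients are preserved by dominant morphisms of integral stacks.

\begin{lem}\label{nash}
For $L\in D^{\le1}_{coh}(T)$, there is a projective birational morphism $\nu:T'\to T$, with $T'$ integral, such that $\nu^*L$ has a Nash quotient. It can be chosen to be an isomorphism over the locus where $L$ is perfect of amplitude $[0,1]$.
\end{lem}

\begin{proof}
On a chart, represent $L$ by a complex $\cdots\to L^{-1}\to L^0\to L^1$ of finite free modules, and put $\cG=\coker(L^{-1}\to L^0)$. The rank of $\cG$ at every generic point is $a=\rk L^1+\rk\cH^0(L)-\rk\cH^1(L)$. Locally, $\cG$ is independent of the complex up to free summands. So its $a$-th Fitting ideal is independent of choices and descends to a nonzero ideal on $T$. This is the unit ideal where $L$ is perfect of amplitude $[0,1]$. Let $\nu$ be its blow-up.

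The ordinary pullback $\cG'$ of $\cG$ has generic rank $a$ and invertible $a$-th Fitting ideal. Hence $\cG'/\text{torsion}$ is locally free \cite[I, 5.4.3]{RG}. Let $Q$ be the cone of the natural map from the torsion subsheaf of $\cH^0(\nu^*L)$ to $\tau_{\ge0}\nu^*L$. Locally $Q=[\cG'/\text{torsion}\to\nu^*L^1]$, so $\nu^*L\to Q$ is a Nash quotient.
\end{proof}

\subsection{Construction of $C^M$}\label{mather}
For an integral stack $W$, apply Lemma \ref{nash} to $L_W$. We get $\nu:W'\to W$ and a Nash quotient $\nu^*L_W\to Q_W$. The rank of $Q_W$ is $\dim W$, because $W$ is generically smooth. The \emph{Chern-Mather class} of $W$ is
$$C^M(W)=\nu_*\bigl(c(Q_W^\vee)\frown[W']\bigr)\in A_*(W).$$
Any two choices of $W'$ are dominated by a third, so this class is well defined. For smooth $W$ it is $c(T_W)\frown[W]$. For a variety it is the usual Chern-Mather class.

\section{Natural transformation}

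\subsection{Construction of $C_*$}
We define $C_*:\F(X)\to A_*(X)$ on the basis of Euler obstructions by
$$C_*(\Eu_W)=(W\to X)_*\,C^M(W).$$
Property (ii) of Theorem \ref{main} is immediate. To prove naturality, we fix in the next two subsections a proper morphism $f:Y\to X$ of Deligne-Mumford type, with $Y$ smooth and connected.

\subsection{The graph construction}\label{graph}
On $Y\times\PP^1$, take the tensor product of the arrows $t:\cO(-1)\to\cO$ and $df:f^*L_X\to L_Y$. It is a commutative square
$$
\begin{array}{ccc}
f^*L_X(-1)&\longrightarrow&L_Y(-1)\\
\downarrow&&\downarrow\\
f^*L_X&\longrightarrow&L_Y.
\end{array}
$$
The pushout of its upper and left arrows is
$$\cL=\cone\bigl((t,-df):f^*L_X(-1)\to f^*L_X\oplus L_Y(-1)\bigr),$$
and the square induces a map $w:\cL\to L_Y$. This map is an isomorphism over $\PP^1\setminus\{0\}$. At $0$, the arrow $t$ is the direct sum of the arrows $0\to\cO$ and $\cO\to0$. Hence
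\begin{equation}\label{split}
\cL|_{Y\times0}=f^*L_X\oplus L_f,\qquad w|_{Y\times0}=(df,0).
\end{equation}

Apply Lemma \ref{nash} to $\cL$. We get a projective birational morphism $N\to Y\times\PP^1$, which is an isomorphism over $\PP^1\setminus\{0\}$, and a Nash quotient $\cL\to Q$ on $N$, with fibre $R$. Write
$$[N_0]=\sum_\Gamma m_\Gamma[\Gamma].$$
Each component $\Gamma$ has dimension $\dim Y$. Let $W=W_\Gamma$ be its image in $X$, and take $W'$ and $Q_W$ as in \S\ref{mather}. Let $\Gamma'\subset\Gamma\times_WW'$ be the closure of the part lying over the smooth locus of $W$. Then $\Gamma'\to\Gamma$ is projective and birational. Denote the induced maps by $q_\Gamma:\Gamma'\to Y$ and $h:\Gamma'\to W'$. The map $h$ is a proper surjection of Deligne-Mumford type. It is representable, or projective, whenever $f$ is.

\begin{lem}\label{key}
On $\Gamma'$ there is an exact triangle $K_\Gamma\to Q\to h^*Q_W$, where $K_\Gamma$ is a vector bundle of rank $\dim\Gamma-\dim W$.
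\end{lem}

\begin{proof}
Pull all complexes back to $\Gamma'$. Using the first projection in \eqref{split}, form the composite
$$u:\cL\to L_X\to L_W\to Q_W.$$
We first show that $u$ factors through $Q$, that is, that $R\to Q_W$ is zero.

On $N$, the composite of $R\to\cL$ with $w$ is zero by Lemma \ref{generic}. By \eqref{split}, the composite $R\to L_X\to L_Y$ is therefore zero on $\Gamma'$. Compose it with $L_Y\to L_{\Gamma'}$. Since $\Gamma'\to X$ factors through $W$ as well as through $Y$, we find that
$$R\to L_X\to L_W\to L_{\Gamma'}$$
is zero. In characteristic $0$, some dense open substack of $\Gamma'$ is smooth over the smooth locus of $W$. There $Q_W=L_W$, and $\cH^0(L_W)\to\cH^0(L_{\Gamma'})$ is injective. Thus $\cH^0(R)\to\cH^0(Q_W)$ vanishes generically on $\Gamma'$. By Lemma \ref{generic}, $R\to Q_W$ is zero.

Let $K_\Gamma$ be the fibre of the resulting map $Q\to Q_W$. It is perfect of amplitude $[0,2]$. Each of the three arrows which make up $u$ has its fibre in $D^{\le0}$. For the first this holds because $f$ is of Deligne-Mumford type, for the second because $W\to X$ is a closed immersion, and for the third by definition. Hence $\fib(u)\in D^{\le0}$. The triangle $R\to\fib(u)\to K_\Gamma$ now gives $K_\Gamma\in D^{\le0}$. So $K_\Gamma$ is a vector bundle. Its rank is $\rk Q-\rk Q_W=\dim Y-\dim W$.
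\end{proof}

On $N_\infty=Y$ we have $Q=L_Y$. Apply $c(Q^\vee)$ to the equality $[N_\infty]=[N_0]$ in $A_*(N)$, and push forward to $Y$. Lemma \ref{key} and Theorem \ref{chern} give
\begin{equation}\label{identity}
c(T_Y)\frown[Y]=\sum_\Gamma m_\Gamma\,q_{\Gamma*}\bigl(c(h^*Q_W^\vee)\,c(K_\Gamma^\vee)\frown[\Gamma']\bigr)
\quad\text{in }A_*(Y).
\end{equation}

\subsection{The multiplicities}
Put $p_\Gamma=p(K_\Gamma^\vee)$. We now prove the counterpart of \eqref{identity} for constructible functions.

\begin{prop}\label{mult}
$f_*\one_Y=\sum_\Gamma m_\Gamma\,p_\Gamma\Eu_{W_\Gamma}$.
\end{prop}

First we recall the pushforward of Lagrangian cycles. On a smooth variety or Deligne-Mumford stack $M$, the characteristic cycle map is the injection given by $\CC(\Eu_W)=(-1)^{\dim W}[T^*_WM]$. A proper morphism $g:M'\to M$ between such spaces gives maps
$$T^*M'\xleftarrow{\ dg\ }g^*T^*M\xrightarrow{\ \pi\ }T^*M.$$
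For a conic Lagrangian cycle $\Lambda$ in $T^*M'$, the set $\pi(dg^{-1}|\Lambda|)$ is isotropic, so its dimension is at most $\dim M$. The refined class $g_!\Lambda=\pi_*dg^!\Lambda$ is therefore a well-defined cycle. If $g$ is a projective morphism of smooth varieties, then
\begin{equation}\label{CC}
\CC(g_*\one_{M'})=g_!\CC(\one_{M'}).
\end{equation}
See \cite{Sab}, \cite{Ken}, \cite[Proposition 9.4.2]{KS}, or the survey \cite{MS}. The case of general $k$ follows from the complex case by the Lefschetz principle.

Formula \eqref{CC} also holds if $M$ is an affine space and $M'$ is a smooth Deligne-Mumford stack proper over $M$. To see this, use rational Chow groups \cite{V}. By \cite[16.6]{LMB}, Chow's lemma and resolution, we can write $\one_{M'}=\sum a_iq_{i*}\one_{M_i}$. Here $a_i\in\Q$, and the $M_i$ are smooth varieties projective over $M$. \'Etale locally on $M'$, each $q_i$ is a projective morphism of schemes. So \eqref{CC} holds for $q_i$ and for $gq_i$. Moreover $(gq_i)_!=g_!q_{i!}$, because refined Gysin maps are functorial and commute with proper pushforward. Hence \eqref{CC} holds for $g$.

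\begin{proof}[Proof of Proposition \ref{mult}]
It suffices to prove the equality on a chart $U\to X$. A subscript $U$ on a stack denotes base change. Then $Y_U$ is a smooth Deligne-Mumford stack, of pure dimension $n$ say. Embed $U$ as a closed subscheme of $M=\A^m$, and let $g:Y_U\to M$ be the induced proper map. We work over $\A^1=\PP^1\setminus\{\infty\}$, with coordinate $t$.

\emph{Step 1: the construction on the chart.}
Let $\cL_U$ be the complex of \S\ref{graph} for the morphism $Y_U\to U$. Let $B$ be the vector bundle $L_{U/X}$. The construction of $\cL$ is exact in the arrow $df$, and it takes the identity arrow of $B$ to $B$. So there is an exact triangle $\cL\to\cL_U\to B$. Putting $Q_U=\cone(R\to\cL_U)$ on $N_U$, we get an exact triangle
\begin{equation}\label{QU}
Q\to Q_U\to B.
\end{equation}
It shows that $Q_U$ is perfect of amplitude $[0,1]$. Since $R$ and $\cL_U$ lie in $D^{\le0}$, the complex $Q_U$ is a vector bundle and a quotient of $\cH^0(\cL_U)$. It is therefore a quotient of $g^*T^*M\oplus T^*Y_U$.

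Let $\Sigma$ be the kernel, a subbundle of rank $m$ on $N_U$. Where $t\ne0$, the map $w$ identifies $Q_U$ with $T^*Y_U$, and $\Sigma$ consists of the pairs $(\eta,\xi)$ with
\begin{equation}\label{eqn}
dg(\eta)+t\xi=0.
\end{equation}
By density, \eqref{eqn} holds on all of $\Sigma$.

\emph{Step 2: the limit of the graphs.}
The total space of $\Sigma$ maps properly and birationally onto the closure of the family of graphs of $-dg/t$. The fibre of this closure at $t=0$ is the normal cone of $dg^{-1}(0)$ in $g^*T^*M$ \cite[Remark 5.1.1]{F}. So the cycle of this cone is the pushforward of $\sum m_\Gamma[\Sigma|_{\Gamma_U}]$. Let $0^!$ denote refined intersection with $\{\xi=0\}$. Applied to the cone, it gives $dg^!$ of the zero section of $T^*Y_U$. Thus \eqref{CC} reads
\begin{equation}\label{sum}
\CC(g_*\one_{Y_U})=(-1)^n\sum_\Gamma m_\Gamma\,\pi_*0^![\Sigma|_{\Gamma_U}],
\end{equation}
where $\pi_*$ now denotes the whole pushforward to $T^*M$.

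\emph{Step 3: one component.}
Let $\Delta$ be an irreducible component of $\Gamma_U$. By generic flatness, its image $W_1$ is an irreducible component of $W_U$. Put $d=\dim W_1$. At a general point of $\Delta$, the tangent map to $W_1$ is surjective, and it factors through the tangent map of $g$. By \eqref{eqn} we have $dg(\eta)=0$ on $\Sigma|_\Delta$, so $\eta$ is conormal to $W_1$ at such a point. Hence the irreducible stack $\Sigma|_\Delta$ maps into $T^*_{W_1}M$. It follows that $\pi_*0^![\Sigma|_\Delta]$ is a multiple of $[T^*_{W_1}M]$.

Over the smooth locus of $W_1$, the bundle $\Sigma|_\Delta$ is a subbundle of $T^*_{W_1}M\oplus T^*Y_U$. The quotient $K'$ has rank $n-d$ and is the kernel of $Q_U\to T^*W_1$. The class of a subbundle is the top Chern class of the quotient. So the multiple in question is the degree of $c_{n-d}(K')$ on the generic fibre of $\Delta\to W_1$.

On this fibre $T^*W_1$, $B$ and $Q_W$ are pulled back from a field. By \eqref{QU} and Lemma \ref{key}, we have there
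$$c(K')=c(Q_U)=c(K_\Gamma).$$
Summing over all $\Delta$ with image $W_1$ gives $(-1)^{n-d}p_\Gamma[T^*_{W_1}M]$. Summing over $W_1$, we see that the contribution of $\Gamma$ to \eqref{sum} is $m_\Gamma p_\Gamma\CC(\Eu_W|_U)$. Since $\CC$ is injective, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf1}
Let $f:Y\to X$ be projective, with $Y$ smooth and connected. Push \eqref{identity} forward to $X$, and factor $fq_\Gamma$ through $h$. The operator $c(Q_W^\vee)$ commutes with $h_*$. So Lemma \ref{fibre} and Proposition \ref{mult} give
$$f_*C_*(\one_Y)=\sum_\Gamma m_\Gamma p_\Gamma\,C_*(\Eu_{W_\Gamma})=C_*(f_*\one_Y).$$
Now let $Y$ be arbitrary, and let $\alpha=g_*\one_{Y'}$ be one of the generators of Lemma \ref{generate}. Applying the previous case to $g$ and to $fg$, we get
$$f_*C_*(\alpha)=f_*g_*C_*(\one_{Y'})=C_*(f_*\alpha).$$
This proves (i). Uniqueness also follows from Lemma \ref{generate}.

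Finally let $f:X'\to X$ be smooth, and let $\alpha=g_*\one_Y$ be a generator of $\F(X)$. Put $Y'=Y\times_XX'$, with projections $f':Y'\to Y$ and $g':Y'\to X'$. The triangle $g'^*T_f\to T_{Y'}\to f'^*T_Y$ gives
$$C_*(f^*\alpha)=g'_*\bigl(c(g'^*T_f)\,c(f'^*T_Y)\frown[Y']\bigr)=c(T_f)\frown f^*C_*(\alpha).$$
This is the Verdier-Riemann-Roch formula. \qed

\subsection{Proof of Theorem \ref{proper}}\label{pf2}
Call a morphism \emph{admissible} if it is proper and representable, in the case of integer coefficients, or proper and of Deligne-Mumford type, in the case of rational coefficients. Let $H_j$ be one of the three theories. In case (c) this means $H_j=H^{BM}_{2j}$, and in case (a) only stacks with affine stabilizers are considered. Each theory has functorial admissible pushforwards and smooth pullbacks satisfying base change. Besides this, we use only the following properties.
\begin{enumerate}
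\item[(H1)] Pullback to a vector bundle stack is bijective.
\item[(H2)] $H_j(X)=0$ for $j>\dim X$. If $Z\subset X$ is closed and $\dim Z<j$, then $H_j(X)\to H_j(X\setminus Z)$ is injective.
\item[(H3)] For integral $W$, pullback to an atlas is injective on $H_{\dim W}(W)$.
\item[(H4)] There is a cycle map $\cl:A_j^\circ\to H_j$. It commutes with smooth pullback, with projective pushforward, and with admissible pushforward to a scheme.
\end{enumerate}

In case (a), the stacks are stratified by quotient stacks \cite[Proposition 3.5.9]{Kr}. The properties then follow from \cite[Theorem 2.1.12]{Kr} and \cite[Appendix B]{BaS}. For (H3), restrict to a dense open quotient stack, whose top Chow group is generated by its fundamental class.

In cases (b) and (c), $H_j$ is the zeroth homology of a homotopy limit, over all charts, of Bloch's complexes or of shifted Borel-Moore chains. For the operations, localization and (H1), see \cite{Kh,Kh2}. On a scheme of dimension at most $j$, the relevant complex has no higher homology, and its zeroth homology is the group of $j$-cycles. Passing to the limit, the same is true on a stack. This gives (H2), (H3) and fundamental classes, whose compatibilities in (H4) can be checked on charts. Rational equivalence is respected because the divisor of a function is the boundary of that function in the localization sequence.

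By Lemma \ref{extend}, $\cl$ extends to $A_j\to H_j$, compatibly with projective pushforward and smooth pullback. In case (a) it is the identity, up to extension of coefficients. The assertion to be proved is $f_*\cl C_*=\cl C_*f_*$. The argument of \S\ref{pf1} gives it, once Lemma \ref{fibre} is replaced by the following statement.

\begin{lem}\label{fibre2}
Let $h:\Gamma\to W$ be an admissible surjection of integral stacks, and let $K$ be a vector bundle on $\Gamma$ of rank $\dim\Gamma-\dim W$. For every two-term complex $P$ on $W$,
$$h_*\cl\bigl(c(h^*P)\,c(K)\frown[\Gamma]\bigr)=p(K)\cl\bigl(c(P)\frown[W]\bigr).$$
\end{lem}

\begin{proof}
First let $P=0$. By (H2) only the top Chern class of $K$ contributes, and by (H3) we may pass to an atlas of $W$. There the formula follows from (K1) and (H4).

The formulas in (K4) define Chern classes of vector bundles on $H_*$. These commute with $\cl$ and with $h_*$. So the lemma holds when $P$ is resolved.

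In general, let $\mathbf V\to W$ be the vector bundle stack of morphisms $\cO^l\to P$. Locally it is $[(F^0)^l/(F^{-1})^l]$. Let $\mathbf V^\circ$ be the open substack where the universal morphism is surjective on $\cH^0$. There the fibre of this morphism is a vector bundle, so $P$ is resolved. The complement of $\mathbf V^\circ$ has codimension at least $l-\mu(P)+1$ in each fibre. For fixed $j$ and large $l$, pullback to $\mathbf V^\circ$ is therefore injective on $H_j(W)$, by (H1) and (H2). Both sides of the formula commute with this pullback, so we are reduced to the resolved case.
\end{proof}

This completes the proof of Theorem \ref{proper}.

\section{Some consequences and extensions}

\subsection{Equivariant transformation}
Let $G$ be any algebraic group over $k$, with adjoint representation $\mathfrak g$. Let $X$ be any algebraic space of finite type with a $G$-action. Put $A^G_j(X)=A_{j-\dim G}([X/G])$. For linear $G$ these are the groups of Edidin and Graham \cite{EG}.

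An element of the group $\F^G(X)$ of \cite{O1} is an invariant constructible function $\alpha$ on $X\times V$, for some representation $V$, taken up to pullback along projections $V\oplus V_1\to V$. Let $\pi:[X\times V/G]\to[X/G]$ be the projection, and put
\begin{equation}\label{equiv}
C^G_*(\alpha)=c(\mathfrak g)\,c(V)^{-1}\frown(\pi^*)^{-1}C_*(\alpha).
\end{equation}

\begin{cor}
Formula \eqref{equiv} defines a homomorphism $\F^G(X)\to\prod_jA^G_j(X)$, with $C^G_*(\one_X)=c^G(TX)\frown[X]_G$ for smooth $X$. If $G$ is linear, it commutes with all proper equivariant pushforwards. For arbitrary $G$, this is true in the theories {\rm(b)} and {\rm(c)}. These properties determine it on the invariant functions on $X$.
\end{cor}

\begin{proof}
Independence of $V$ is the Verdier-Riemann-Roch formula. The normalization holds because $T_{[X/G]}=[\mathfrak g\to TX]$. Naturality is Theorem \ref{proper}. Uniqueness follows from Lemma \ref{generate}, since a stack projective over $[X/G]$ has the form $[Y/G]$.
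\end{proof}

On the open substack $X\times_GU$ used in the Borel construction, $C_*(\alpha)$ restricts to the classical MacPherson class. So \eqref{equiv} is the formula of \cite[\S3.1]{O1} (in the arXiv version) multiplied by $c(\mathfrak g)$. This factor is $1$ for tori and finite groups. In general the normalization requires it, because the tangent bundle of $X\times_GU$ has class $TX+V-\mathfrak g$.

\subsection{Stacks locally of finite type}
For such a stack, define $\F$ and $A_j$ as inverse limits over the open substacks of finite type, as in \cite[Appendix A]{BaS}. The Verdier-Riemann-Roch formula shows that $C_*$ commutes with restriction to open substacks. Theorem \ref{main} and Theorem \ref{proper}(a) therefore pass to the limit. For uniqueness, one requires compatibility with such restrictions.

\subsection{Higher stacks}
The construction also applies to higher Artin stacks of finite type, such as bounded families of complexes. Here ``representable'' means representable by algebraic spaces.

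\begin{thm}
On complex higher Artin stacks of finite type, there is a unique transformation $\F(X)\to\prod_jH^{BM}_{2j}(X;\Z)$ which commutes with proper representable pushforward and sends $\one_X$ to $c(T_X)\frown[X]$ for smooth $X$.
\end{thm}

\begin{proof}
Borel-Moore homology of higher stacks is given by the same limit over charts \cite{Kh2}, so it satisfies (H2)--(H4). Perfect complexes have integral Chern classes satisfying the Whitney formula, because the stack of perfect complexes has topological realization $\Z\times BU$ \cite{Bl}. Their cap products replace the operators of \S3. Lemma \ref{fibre2} follows from its case $P=0$ by the projection formula. Euler obstructions and the centres of a functorial resolution descend from an atlas, so Lemma \ref{generate} still holds.

In \S4 and \S5, the upper bound on amplitudes served only to make Chern classes available. Replace $D^{\le1}_{coh}$ by $D^-_{coh}$, and allow any finite amplitude contained in $[0,\infty)$. In Lemma \ref{nash} the local model becomes $[\cG'/\text{torsion}\to L^1\to L^2\to\cdots]$, and $a$ is the corresponding alternating sum of ranks. In \eqref{QU}, $B$ becomes a perfect complex of amplitude in $[0,\infty)$. The complexes $K_\Gamma$ and $Q_U$ still have amplitude in $[0,\infty)$ and lie in $D^{\le0}$, so they are still vector bundles. Thus \eqref{identity} holds in Borel-Moore homology, Proposition \ref{mult} is unchanged, and \S\ref{pf1} applies.
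\end{proof}

\section{Non-affine stabilizers}

We prove Theorem \ref{counter}. An elliptic curve has no nontrivial representations, but it can degenerate to $\Gm$, which has many. We use such a degeneration to find a class that a proper pushforward would make divisible by $2$, and then show that it is not.

\subsection{The morphism}
Over $S=\A^1\setminus\{-1\}$, with coordinate $\lambda$, consider the family of projective cubics
$$y^2=x(x+1)(x-\lambda).$$
Its relative smooth locus is a group scheme $G\to S$, which acts on the family by translations \cite[II]{DR}. It is an elliptic curve over $S\setminus\{0\}$, and $G_0=\Gm$.

The total space has a single singular point, an ordinary double point at the origin. Let $Z$ be its blow-up, with exceptional curve $C\cong\PP^1$. The action lifts to $Z$, since $G$ is smooth over $S$ and so preserves the reduced singular locus. The fibre $Z_0$ is reduced. It consists of $C$ and the normalization $C_0$ of the nodal cubic, which meet transversally at two points.

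We let $G$ act on $Z$ by the \emph{doubled} action $a(R,P)=P+2R$, and put
$$X=[S/G],\qquad Y=[Z/G],\qquad\mathcal C=[C/\Gm].$$
The stacks $X$ and $Y$ are smooth, and $f:Y\to X$ is proper and representable. Let $\iota:\mathcal C\to Y$ and $i:B\Gm\to X$ be the inclusions. Then $f\iota$ is the composite of the projective morphism $\mathcal C\to B\Gm$ with $i$. Let $\tau$ be the first Chern class of the standard character of $\Gm$, so that $A_{-3}(B\Gm)=\Z\tau^2$.

\begin{lem}\label{divisible}
If $f_*$ exists as in Theorem \ref{counter}, then $i_*\tau^2$ is divisible by $2$ in $A_{-3}(X)$.
\end{lem}

\begin{proof}
Let $e\subset Z$ be the zero section, and let $\sigma\subset Z$ be the strict transform of the section $x=y=0$. Then $\dv(x)=2\sigma-2e+C$. So $J=\cO(e-\sigma)$ satisfies $J^{2}\cong\cO(C)$.

We claim that $J$ and this isomorphism descend to $Y$. On the points of our elliptic curve over any field, $P\mapsto x(P)$ induces a homomorphism modulo squares \cite[Proposition X.1.4]{Si}. Hence $x(P+2R)/x(P)=v^2$ for a rational function $v$ on the integral scheme $G\times_SZ$. Choose the sign so that $v=1$ along the unit section. Since $C$ is invariant,
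$$\dv(v)=a^*(\sigma-e)-\mathrm{pr}^*(\sigma-e).$$
So $v$ gives an isomorphism between $a^*J$ and $\mathrm{pr}^*J$. The cocycle identity holds for $v^2$, hence for $v$ up to a constant sign. Restriction to the unit section shows that the sign is $+$. This proves the claim. Consequently
$$2\,c_1(J)^4\frown[Y]=\iota_*\bigl(c_1(J)^3\frown[\mathcal C]\bigr).$$

At the two points of $C\cap C_0$, the tangent weights of $C_0$ are $-2$ and $2$. The invariant function $\lambda$ is locally the product of equations for $C$ and $C_0$, so the tangent weights of $C$ there are $2$ and $-2$. Since $J^2|_C$ is the normal bundle of $C$, the weights of $J$ are $-1$ and $1$. By the localization formula on $\PP^1$, the pushforward of $c_1(J)^3\frown[\mathcal C]$ to $B\Gm$ is
$$\frac{(-\tau)^3}{2\tau}+\frac{\tau^3}{-2\tau}=-\tau^2.$$
Thus $2f_*(c_1(J)^4\frown[Y])=-i_*\tau^2$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
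By Lemma \ref{divisible}, it suffices to find a homomorphism $A_{-3}(X)\to\Z$ which sends $i_*\tau^2$ to $1$.

Let $\mathcal S$ be the class of $X$-stacks $[T/G]$, where $T$ is a separated $S$-scheme of finite type on which $G$ acts trivially over $S\setminus\{0\}$. If an abelian scheme acts trivially on a scheme, then it acts trivially on every equivariant coherent sheaf, because its relative global functions are constant. So $\mathcal S$ is closed under passing to projective stacks and to vector bundles.

For such a $T$, the group $G$ acts trivially on the reduced closure $T^h$ of $T\setminus T_0$, since $G$ is smooth and $T$ is separated. Put $\partial T=(T^h\cap T_0)_{red}$ and
$$H_j([T/G])=\coker\bigl(A_{j+1}(\partial T)\to A_j(\partial T\times B\Gm)\to A_j([T_0/\Gm])\bigr).$$
Here the first map is flat pullback and the second is pushforward. An equivariant morphism $T'\to T$ maps $\partial T'$ into $\partial T$. If it is smooth, then $\partial T'$ is the inverse image of $\partial T$. So $H_*$ inherits projective pushforwards, smooth pullbacks, base change and (K3).

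A cycle on $[T/G]$ is an invariant cycle on $T$. Let $\theta$ send it to the class of the sum of its components contained in $T_0$. This commutes with projective pushforward and smooth pullback. It also kills the divisor of an invariant rational function on an invariant subvariety $V\subset T$. This is clear if $V\subset T_0$. Otherwise $V\subset T^h$, so the components of the divisor which lie in $T_0$ are subvarieties of $\partial T$, and their classes vanish in $H_*$.

By Lemma \ref{extend}, $\theta$ extends to $A_*\to H_*$. On the stacks with $T=T_0$ we have $H_*=A_*$, and there $\theta$ is the identity, by the uniqueness in that lemma. Finally,
$$H_{-3}(X)=\coker\bigl(A_{-2}(pt)\to A_{-3}(B\Gm)\bigr)=\Z\tau^2,$$
and $\theta(i_*\tau^2)=i_*\theta(\tau^2)=\tau^2$. This is the required homomorphism. \qed

\begin{thebibliography}{EHKV}
\bibitem[Al]{Al} P.~Aluffi, Limits of Chow groups, and a new construction of Chern-Schwartz-MacPherson classes, Pure Appl. Math. Q. 2 (2006).
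\bibitem[BaS]{BaS} Y.~Bae and J.~Schmitt, Chow rings of stacks of prestable curves I (with an appendix joint with J.~Skowera), Forum Math. Sigma 10 (2022).
\bibitem[Be]{Be} K.~Behrend, Donaldson-Thomas type invariants via microlocal geometry, Ann. of Math. 170 (2009).
\bibitem[Bl]{Bl} A.~Blanc, Topological K-theory of complex noncommutative spaces, Compos. Math. 152 (2016).
\bibitem[BrS]{BrS} J.-P.~Brasselet and M.-H.~Schwartz, Sur les classes de Chern d'un ensemble analytique complexe, Ast\'erisque 82--83 (1981).
\bibitem[CI]{CI} A.~Cela and A.~Iribar L\'opez, Bivariant Chow groups of algebraic stacks, arXiv:2612.26845.
\bibitem[DR]{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. 349, Springer, 1973.
\bibitem[EG]{EG} D.~Edidin and W.~Graham, Equivariant intersection theory, Invent. Math. 131 (1998).
\bibitem[EHKV]{EHKV} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, Brauer groups and quotient stacks, Amer. J. Math. 123 (2001).
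\bibitem[F]{F} W.~Fulton, Intersection Theory, 2nd ed., Springer, 1998.
\bibitem[Ji]{Ji} Y.~Jiang, Pro-Chern-Schwartz-MacPherson class for DM stacks, arXiv:1412.3724.
\bibitem[Jo]{Jo} D.~Joyce, Constructible functions on Artin stacks, J. London Math. Soc. 74 (2006).
\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, Sheaves on Manifolds, Springer, 1990.
\bibitem[Ken]{Ken} G.~Kennedy, MacPherson's Chern classes of singular algebraic varieties, Comm. Algebra 18 (1990).
\bibitem[Kh1]{Kh} A.~A.~Khan, Intersection theory on derived stacks, arXiv:1909.01332, version of November 2026.
\bibitem[Kh2]{Kh2} A.~A.~Khan, Lisse extensions of weaves, preprint.
\bibitem[Ki]{Ki} S.~Kimura, Fractional intersection and bivariant theory, Comm. Algebra 20 (1992).
\bibitem[Kr1]{Kr} A.~Kresch, Cycle groups for Artin stacks, Invent. Math. 138 (1999).
\bibitem[Kr2]{Kr2} A.~Kresch, Flattening stratification and the stack of partial stabilizations of prestable curves, Bull. London Math. Soc. 45 (2013).
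\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, Champs alg\'ebriques, Springer, 2000.
\bibitem[Mac]{Mac} R.~MacPherson, Chern classes for singular algebraic varieties, Ann. of Math. 100 (1974).
\bibitem[MT]{MT} D.~Maulik and D.~Treumann, Constructible functions and Lagrangian cycles on orbifolds, preprint, 2011.
\bibitem[MS]{MS} L.~Maxim and J.~Sch\"urmann, Constructible sheaf complexes in complex geometry and applications, arXiv:2105.13069.
\bibitem[O1]{O1} T.~Ohmoto, Equivariant Chern classes of singular algebraic varieties with group actions, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134; arXiv:math/0407348.
\bibitem[O2]{O2} T.~Ohmoto, A note on Chern-Schwartz-MacPherson class, arXiv:1004.0011.
\bibitem[Ol]{Ol} M.~Olsson, Sheaves on Artin stacks, J. Reine Angew. Math. 603 (2007).
\bibitem[RG]{RG} M.~Raynaud and L.~Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. 13 (1971).
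\bibitem[Sab]{Sab} C.~Sabbah, Quelques remarques sur la g\'eom\'etrie des espaces conormaux, Ast\'erisque 130 (1985).
\bibitem[Si]{Si} J.~H.~Silverman, The Arithmetic of Elliptic Curves, 2nd ed., Springer, 2009.
\bibitem[St]{St} The Stacks Project Authors, The Stacks Project.
\bibitem[T]{T} M.~Temkin, Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case, Duke Math. J. 161 (2012).
\bibitem[V]{V} A.~Vistoli, Intersection theory on algebraic stacks and on their moduli spaces, Invent. Math. 97 (1989).
\end{thebibliography}

\end{document}
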